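\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{A Short Proof of Frankl-F\"uredi's Conjecture\\ for Large Sizes in the Principal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_r(m)$ be the largest Lagrangian of an $r$-uniform hypergraph with $m$ edges. In the principal domain $\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}$, a conjecture of Frankl and F\"uredi predicts that
$$\lambda_r(m)=\frac1{(t-1)^r}\binom{t-1}{r}.$$
For $r\ge4$, Lei and Lu proved this for all but the last $O(t^{r-7/3})$ values of $m$ in the interval. We give a short, self-contained proof of their theorem, with no compression and no induction. The same argument covers the entire interval when $r\ge3$ and $t$ is large, so it also reproves the stronger theorem of Gruslys, Letzter and Morrison.
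\end{abstract}

\section{Introduction}
The Lagrangian of a hypergraph measures how dense its blow-ups can be, which makes it a basic tool for Tur\'an problems. If $G$ is an $r$-uniform hypergraph (an \emph{$r$-graph}) on $[n]=\{1,\dots,n\}$, its \emph{Lagrangian} is
$$\lambda(G)=\max\Big\{\sum_{e\in E(G)}\prod_{i\in e}x_i\ \colon\ x_1,\dots,x_n\ge0,\ \sum_{i=1}^nx_i=1\Big\}.$$
For $r=2$, Motzkin and Straus \cite{MS} showed that the maximum is attained by equal weights on a largest clique.

Write $\lambda_r(m)$ for the largest Lagrangian of an $r$-graph with $m$ edges, and $C_{r,m}$ for the initial segment of length $m$ in the colexicographic order on $r$-sets of positive integers. Frankl and F\"uredi proposed the following in 1989.

\begin{conj}[\cite{FF}]\label{conj}
If $r\ge3$ and $m\ge1$, then $\lambda_r(m)=\lambda(C_{r,m})$.
\end{conj}

Following \cite{LL}, we call $\binom{t-1}r\le m\le\binom tr-\binom{t-2}{r-2}$ the \emph{principal domain}. On this interval $C_{r,m}$ has the same Lagrangian as the complete $r$-graph $K^r_{t-1}$, namely $\binom{t-1}r/(t-1)^r$; see \cite{Tal}.

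For $r=3$, Talbot \cite{Tal} verified the conjecture on the principal domain apart from its last $t-1$ values. The exceptional part was shortened in \cite{TPZZ,Tyo,LLP}. For $r\ge4$, Tyomkyn \cite{Tyo} left only $O(t^{r-2})$ exceptional values, and Lei and Lu lowered the exponent.

\begin{thm}[\cite{LL}]\label{LLthm}
For each $r\ge4$ there is $\delta_r>0$ such that $\lambda_r(m)=\binom{t-1}r/(t-1)^r$ whenever
$$\binom{t-1}r\le m\le\binom tr-\binom{t-2}{r-2}-\delta_rt^{r-7/3}.$$
\end{thm}

Gruslys, Letzter and Morrison \cite{GLM1} removed the error term for large $t$. We prove the result in this stronger form, from which Theorem \ref{LLthm} follows at once.

\begin{thm}[\cite{GLM1}]\label{mainthm}
For each $r\ge3$ there is $t_0=t_0(r)$ such that, if $t\ge t_0$ and $\binom{t-1}r\le m\le\binom tr-\binom{t-2}{r-2}$, then
$$\lambda_r(m)=\frac1{(t-1)^r}\binom{t-1}r.$$
\end{thm}

Our contribution is the proof. As in \cite{Tal,LL,GLM1}, we first reduce to $t$ vertices and then compare with the $r$-graph in which one pair of vertices is uncovered. In \cite{LL} (building on \cite{Tyo}) and in \cite{GLM1}, both stages analyse the structure of a left-compressed extremal hypergraph. We replace that analysis by two inequalities. In the first stage, a single expectation (Lemma \ref{count}) bounds the number of vertices. In the second, Maclaurin's inequality (Lemma \ref{mac}) lets one parameter control the whole comparison, with no estimates on vertex degrees.

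Several ingredients are borrowed. Lemma \ref{basic}(ii), and the idea of combining it with a bound on the link of the heaviest vertex, are due to Nikiforov \cite{Nik}. For extremal hypergraphs, Tyomkyn \cite{Tyo} obtained the estimate \eqref{x1} after first bounding the number of vertices by $t+O(1)$; here it is proved directly. Setting aside the $r$-sets with three light vertices is also a device from \cite{Tyo}. Weighing the loss from exchanging edges against the gain from rebalancing the weights is the strategy of \cite{GLM1}.

Outside the principal domain, Conjecture \ref{conj} has counterexamples for every $r\ge4$ \cite{GLM1}, while it holds for $r=3$ and large $m$ \cite{GLM2}. A smooth upper bound on $\lambda_r(m)$, valid for all $m$, was conjectured and partly proved by Nikiforov \cite{Nik} and established by Lu \cite{Lu}. We do not use these results.

Section 2 contains two preliminary lemmas and the statement of the reduction to $t$ vertices. Section 3 proves the reduction, and Section 4 proves Theorems \ref{mainthm} and \ref{LLthm}.

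\section{Notation and Preliminaries}
Fix $r\ge3$. All implied constants depend only on $r$. We write $V^{(r)}$ for the family of $r$-subsets of $V$ and identify an $r$-graph with its edge set. The \emph{link} of a vertex $i$ is $G_i=\{e\setminus\{i\}\colon i\in e\in G\}$. For a vector $\vec x$, a set $e$ and a family $F$, put
$$x_e=\prod_{i\in e}x_i,\qquad w(F,\vec x)=\sum_{e\in F}x_e.$$
A vector attaining the maximum in the definition of $\lambda(G)$ is an \emph{optimal weighting}. If we delete its vertices of weight zero, together with their edges, then the Lagrangian is unchanged and the weighting stays optimal.

Let $S_j$ be the $j$th elementary symmetric polynomial. Maclaurin's inequality \cite[Theorem 52]{HLP} says that, for nonnegative $\vec z\in\mathbb R^k$, the numbers $\big(S_j(\vec z)/\binom kj\big)^{1/j}$ are non-increasing for $j=1,\dots,k$.

\begin{lem}\label{mac}
If $k\ge r$ and $z_1,\dots,z_k\ge0$ have sum $k$, then
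$$S_r(\vec z)\le\binom kr\left(1-\frac{\sum_i(z_i-1)^2}{k(k-1)}\right).$$
In particular, $\lambda(K_k^r)=\binom kr/k^r$.
\end{lem}

\begin{proof}
The expression in parentheses equals $p:=S_2(\vec z)/\binom k2$, so $0\le p\le1$. Maclaurin's inequality gives $S_r(\vec z)/\binom kr\le p^{r/2}\le p$. Equality holds when every $z_i$ is $1$.
\end{proof}

\begin{lem}[\cite{FR,Nik}]\label{basic}
Let $G\subseteq[n]^{(r)}$ have $m\ge1$ edges, Lagrangian $\lambda$, and an optimal weighting $\vec x$ with all entries positive. Then
\begin{description}
\item[(i)] $w(G_i,\vec x)=r\lambda$ for every $i\in[n]$;
\item[(ii)] $\sum_ix_i^2\ge(\lambda/m)^{1/r}$.
\end{description}
\end{lem}

\begin{proof}
The numbers $w(G_i,\vec x)$ are the partial derivatives of $w(G,\cdot)$ at an interior maximum on the simplex, so they are equal. Since $\sum_ix_iw(G_i,\vec x)=r\lambda$, we get (i). By (i), the AM--GM inequality and convexity,
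$$r\lambda\sum_ix_i^2=\sum_{e\in G}x_e\sum_{i\in e}x_i\ge r\sum_{e\in G}x_e^{1+1/r}\ge rm\left(\frac\lambda m\right)^{1+1/r},$$
which is (ii).
\end{proof}

The reduction to $t$ vertices is the following statement. For extremal hypergraphs it appears in \cite{LL} and \cite{GLM1}.

\begin{lem}\label{key}
Let $t$ be sufficiently large in terms of $r$. If an $r$-graph $G$ has at most $\binom tr$ edges and $\lambda(G)\ge\lambda(K^r_{t-1})$, then every optimal weighting of $G$ has at most $t$ nonzero entries.
\end{lem}

\section{Proof of Lemma \ref{key}}
We begin by showing that many vertices force many edges, provided that no weight is too large.

\begin{lem}\label{count}
In the setting of Lemma \ref{basic}, suppose that $a>0$ and $ax_i\le1$ for all $i$. Then
$$\frac m\lambda\ge a^r+ra^{r-1}(n-a).$$
\end{lem}

\begin{proof}
Keep each vertex $i$ independently with probability $ax_i$. By Lemma \ref{basic}(i), the expected number of edges that lose at most one vertex is
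$$a^rw(G,\vec x)+\sum_{i=1}^n(1-ax_i)a^{r-1}w(G_i,\vec x)=a^r\lambda+(n-a)a^{r-1}r\lambda.$$
This is at most $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Delete the vertices of weight zero. Let $x_1\ge\dots\ge x_n>0$ be the remaining weights and $m$ the number of remaining edges. Put $\lambda=\lambda(G)$ and $q=\sum_ix_i^2$. The hypotheses give
\begin{equation}\label{ratio}
\frac m\lambda\le\frac{\binom tr(t-1)^r}{\binom{t-1}r}=t^r\,\frac{(1-1/t)^r}{1-r/t}=t^r+O(t^{r-2}).
\end{equation}
Hence $q\ge1/t-O(t^{-3})$ by Lemma \ref{basic}(ii).

To bound $x_1$, let $X_0=1$, and let $X_1,\dots,X_{r-1}$ be independent random vertices with distribution $\vec x$. These $r$ vertices form an edge with probability $(r-1)!\,w(G_1,\vec x)=r!\,\lambda$. So the probability $p$ that some two of them coincide satisfies
$$p\le1-r!\,\lambda\le1-\prod_{j=1}^{r-1}\Big(1-\frac j{t-1}\Big)\le\frac1{t-1}\binom r2.$$
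In particular, $x_1=\Pr(X_1=X_0)\le p=O(1/t)$.

Among the events $X_i=X_j$ with $i<j$, the $r-1$ events with $i=0$ have probability $x_1$, and the other $\binom{r-1}2$ have probability $q$. The intersection of two distinct events has probability $x_1^2$, $x_1q$, $q^2$ or $\sum_ix_i^3$, and each of these is at most $x_1^2=O(t^{-2})$. Truncating inclusion--exclusion after the second term, we obtain
$$(r-1)x_1+\binom{r-1}2q-O(t^{-2})\le p\le\frac1{t-1}\binom r2.$$
Since $\binom r2-\binom{r-1}2=r-1$, the lower bound on $q$ now gives a constant $\alpha=\alpha(r)>0$ such that, for large $t$,
\begin{equation}\label{x1}
x_1\le\frac1t+\frac\alpha{t^2}\le\frac1{t-\alpha}.
\end{equation}

If $n\ge t+1$, then Lemma \ref{count} with $a=t-\alpha$ yields
$$\frac m\lambda\ge(t-\alpha)^r+r(\alpha+1)(t-\alpha)^{r-1}=t^r+rt^{r-1}+O(t^{r-2}).$$
For large $t$ this contradicts \eqref{ratio}.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{LLthm}}

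\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $t$ be large, and put $k=t-1$ and $N=\binom{t-2}{r-2}$. Some $r$-graph with $m$ edges contains $K^r_k$, so $\lambda_r(m)\ge\lambda(K^r_k)$.

Suppose that an $r$-graph $G$ with at most $\binom tr-N$ edges has $\lambda(G)>\lambda(K^r_k)$. Take an optimal weighting and delete the vertices of weight zero. At most $t$ vertices remain by Lemma \ref{key}, and at least $t$ remain because $\lambda(G)>\lambda(K^r_k)$. So we may assume $G\subseteq[t]^{(r)}$. Multiplying the weights by $k$, we obtain a vector $\vec y$ with
$$y_1\ge\dots\ge y_t>0,\qquad\sum_{i=1}^ty_i=k,\qquad w(G,\vec y)>\binom kr.$$
Note that $y_{t-1}\le1$. Merge the two smallest weights, and set
$$\vec z=(y_1,\dots,y_{t-2},\,y_{t-1}+y_t),\qquad\Delta=\Big(\sum_{i=1}^k(z_i-1)^2\Big)^{1/2}.$$
Every entry of $\vec z$ lies between $1-\Delta$ and $1+\Delta$.

Let $F$ consist of the $N$ members of $[t]^{(r)}$ containing both $t-1$ and $t$, and let $B\subseteq[t]^{(r)}$ consist of any $N$ non-edges of $G$. The $r$-sets outside $B$ have total weight at least $w(G,\vec y)$, while those outside $F$ have total weight exactly $S_r(\vec z)$. By Lemma \ref{mac},
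\begin{equation}\label{gap}
w(F,\vec y)-w(B,\vec y)>\binom kr-S_r(\vec z)\ge\frac{\Delta^2}{r(r-1)}\binom{t-3}{r-2}.
\end{equation}
Two claims will show that the left side cannot be this large.

\medskip
\noindent{\bf Claim 1.} $y_t\le2r\Delta$. In particular, $\Delta>0$.

\smallskip
As $y_t\le1$, we may assume $\Delta<1$. The families $F$ and $B$ have the same size, and $F$ is heavier by \eqref{gap}. So there are $e\in B\setminus F$ and $f\in F\setminus B$ with $y_e<y_f$. Since $e$ has at least $r-1$ vertices in $[t-2]$,
$$(1-\Delta)^{r-1}y_t\le y_e<y_f\le(1+\Delta)^{r-2}y_{t-1}y_t.$$
Using $1/(1+\Delta)\ge1-\Delta$, we get
$$y_{t-1}\ge(1-\Delta)^{2r-3}\ge1-(2r-3)\Delta.$$
The claim follows because $y_{t-1}+y_t\le1+\Delta$.

\medskip
\noindent{\bf Claim 2.} With $\varepsilon=t^{-1/7}$, we have $w(F,\vec y)-w(B,\vec y)=O(\varepsilon\Delta Ny_t)$.

\smallskip
The average of $y_1,\dots,y_{t-2}$ is $1+\frac{1-z_k}{t-2}\le1+\frac{\min\{1,\Delta\}}{t-2}$. By Maclaurin's inequality,
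\begin{equation}\label{upper}
w(F,\vec y)=y_{t-1}y_t\,S_{r-2}(y_1,\dots,y_{t-2})\le y_{t-1}y_tN\big(1+O(\Delta/t)\big).
\end{equation}

Call a vertex $i$ \emph{light} if $y_i<1-\varepsilon\Delta$. By the definition of $\Delta$, at most $\varepsilon^{-2}$ vertices of $[t-2]$ are light. Hence the number of $r$-sets with three or more light vertices is at most
$$(\varepsilon^{-2}+2)^3t^{r-3}=O(\varepsilon N).$$
For $e=\{i_1<\dots<i_r\}\in B$, let $u(e)=y_{i_{r-2}}$ be its third smallest weight. We always have $1-u(e)\le\Delta$, since $i_{r-2}\le t-2$. If $e$ has at most two light vertices, then $1-u(e)\le\varepsilon\Delta$. Therefore $\sum_{e\in B}(1-u(e))\le O(\varepsilon\Delta N)$. By Bernoulli's inequality,
$$y_e\ge y_{t-1}y_t\,u(e)^{r-2}\ge y_{t-1}y_t\big(1-(r-2)(1-u(e))\big),$$
and summing over $B$ gives
\begin{equation}\label{lower}
w(B,\vec y)\ge y_{t-1}y_tN\big(1-O(\varepsilon\Delta)\big).
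\end{equation}
The claim follows from \eqref{upper}, \eqref{lower} and $y_{t-1}\le1$.

\medskip
By the two claims, the left side of \eqref{gap} is $O(\varepsilon\Delta^2t^{r-2})$. The right side is $\Omega(\Delta^2t^{r-2})$. Since $\Delta>0$ and $\varepsilon=t^{-1/7}$, this is impossible once $t$ is large in terms of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLthm}]
Take $\delta_r=t_0^{4/3}$. For $t\ge t_0$, apply Theorem \ref{mainthm}. For $t<t_0$, no $m$ satisfies the hypothesis, because
$$\binom tr-\binom{t-1}r=\binom{t-1}{r-1}<t^{r-1}<\delta_rt^{r-7/3}.$$
So the theorem holds for every $t$.
\end{proof}

\end{document}
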